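# Intersection numbers on tropical Hassett spaces of every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We intersect tropical $\psi$-classes for every genus and every weight vector. The products are computed on an explicit balanced cone complex that maps to $M^{\mathrm{trop}}_{g,w}$ with degree one. They are weighted subcomplexes whose weights factor over the vertices of the tropical curve. In top dimension they equal the Witten–Kontsevich numbers and their weighted analogues. We deduce a closed formula for these numbers as a sum over factorisations of a long cycle, and we show that the complex detects exactly the tautological part of the Chow ring.

## 1. Introduction

This paper determines the products of tropical $\psi$-classes on $M^{\mathrm{trop}}_{g,w}$ in all genera, for all weights and in all dimensions. Hahn and Li [HL21] treated genus $0$ with heavy/light weights, and proposed the weighted theory in positive genus as a problem.

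Fix $g\ge0$, $n\ge1$ and $w\in(\mathbb Q\cap(0,1])^n$ with $2g-2+\sum w_i>0$. Hassett's stack $\overline{\mathcal M}_{g,w}$ [Has03] parametrises nodal curves $C$ of genus $g$ with smooth points $p_1,\dots,p_n$ such that

1. points that coincide have total weight at most $1$;
2. $\omega_C(\sum w_ip_i)$ is ample.

Its cotangent classes are denoted $\psi_{i,w}$. For $w=(1^n)$ it is $\overline{\mathcal M}_{g,n}$, and we write $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g=\int\prod\psi_i^{k_i}$. This number is zero if an index is negative. We work over $\mathbb C$, and all cycles have rational coefficients.

### 1.1. Context

The numbers $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g$ are governed by the Witten–Kontsevich theorem [Wit91, Kon92]. Alexeev and Guy [AG08] expressed the weighted integrals in terms of them.

In genus $0$ the tropical theory is well developed. Mikhalkin [Mik07] defined $\psi$-classes on $M^{\mathrm{trop}}_{0,n}$, and Kerber and Markwig [KM09] computed their products using the intersection theory of Allermann and Rau [AR10]. Katz [Kat12] and Gross [Gro18] explained why the answers agree with the classical ones. Hahn and Li extended the computation to heavy/light weights, which are the weights for which $M^{\mathrm{trop}}_{0,w}$ is a balanced fan [CHMR16]. The recent refinement in [GLRS26] also concerns genus $0$.

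In positive genus, Cavalieri, Gross and Markwig [CGM22] defined $\psi$-classes for families of tropical curves and observed that their moduli stack has no fundamental cycle. They recovered $\langle\tau_1\rangle_1=1/24$ on some one-dimensional families. Among their open problems are arbitrary genus, positive-dimensional cycles, and products of several $\psi$-classes. Cavalieri and Gross [CG24] proved that the tropical class is the tropicalisation of the algebraic one when the family has enough affine functions. Jin [Jin18] obtained higher genus intersection numbers from tropical covers. Robayo Bargans [Rob25] showed that the fundamental cycles of spaces of tropical covers push forward to cycles of tropical curves.

### 1.2. Main results

In Section 2 we define a cone complex $\mathbf T_{g,n}$. Its points are tropical covers of trees, of degree $g+1$ and totally ramified at the first mark. It carries a balanced weight $[\mathbf T_{g,n}]$ given by counts of permutations, and a map $F\colon\mathbf T_{g,n}\to M^{\mathrm{trop}}_{g,w}$. In genus $0$ it is $M^{\mathrm{trop}}_{0,n}$.

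The $\psi$-classes are the Weil divisors of rational functions $f_{i,w}$, each a difference of two distances. For $K=(k_i)\in\mathbb Z_{\ge0}^n$ with $\sum k_i\le 3g-3+n$, their product is
$$\Psi^K_w:=F_*\big(f_{1,w}^{k_1}\cdots f_{n,w}^{k_n}\cdot[\mathbf T_{g,n}]\big).$$
This definition is purely combinatorial.

For $S\subseteq[n]$, let $\mathcal P_w(S)$ be the set of partitions of $S$ into parts of weight at most $1$. For such a partition $P$, with $\ell(P)$ parts $P_j$, put $K(P)_j=1-|P_j|+\sum_{i\in P_j}k_i$.

**Theorem 1.1.** *For all $g$, $w$ and $K$, the product $\Psi^K_w$ is a weighted subcomplex of $M^{\mathrm{trop}}_{g,w}$ of codimension $\sum k_i$, described as follows.*

1. *If a cone of this codimension has nonzero weight, then every vertex $v$ of its type $(G,m)$ satisfies*
$$3g(v)+\operatorname{val}(v)+|m^{-1}(v)|=3+\sum_{i\in m^{-1}(v)}k_i .$$
2. *The weight of a cone satisfying these equations is $\prod_v\mathrm{TLM}(v)$, where*
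$$\mathrm{TLM}(v)=\sum_{P\in\mathcal P_w(m^{-1}(v))}(-1)^{|m^{-1}(v)|-\ell(P)}\Big\langle\tau_0^{\operatorname{val}(v)}\prod_j\tau_{K(P)_j}\Big\rangle_{g(v)} .$$

When $g(v)=0$ the brackets are multinomial coefficients. We thus recover the weights of [KM09, Theorem 4.1] and [HL21, Theorem 1.1]. The two extreme dimensions give the following.

**Corollary 1.2.** *If $\sum k_i=3g-3+n$, then $\Psi_w^K$ is the origin with weight $\int_{\overline{\mathcal M}_{g,w}}\prod\psi_{i,w}^{k_i}$.*

**Corollary 1.3.** *The cycle $F_*[\mathbf T_{g,n}]$ has weight $1$ on every maximal cone of $M^{\mathrm{trop}}_{g,w}$.*

The top-dimensional tropical product can be evaluated in closed form. Put $d=g+n$ and $r=3g+n-1$. Let $\mathcal F$ be the set of sequences $s=(s_1,\dots,s_r)$ of transpositions of $[d]$ whose product is a $d$-cycle.

For $s\in\mathcal F$ and $i\in[n]$, consider the multigraph on $[d]$ with edges $s_1,\dots,s_j$, and let $S$ be the vertex set of the component containing $i$. Put $\theta_{ij}=1/|S|$ if this component is a tree and $\sum_{x\in S\cap[n]}w_x\le1$. Put $\theta_{ij}=0$ otherwise. Define linear forms in $h_1,\dots,h_r$ by
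$$\eta_i(s)=h_1+\sum_{j=1}^{r-1}\theta_{ij}\,(h_{j+1}-h_j).$$
Finally, the *divided symmetrisation* [Pos09] of a form $Q$ of degree $r-1$ is the number
$$\nabla Q=\sum_{\varsigma\in\mathfrak S_r}\varsigma\left(\frac{Q(h_1,\dots,h_r)}{(h_1-h_2)\cdots(h_{r-1}-h_r)}\right).$$

**Theorem 1.4.** *Add to $w$ a mark $\star$ of weight $1$, and assume only that $2g-1+\sum w_i>0$. If $\sum k_i=r-1$, then*
$$\int_{\overline{\mathcal M}_{g,(1,w)}}\prod_{i=1}^n\psi_{i,(1,w)}^{k_i}=\frac1{g!\,r!}\sum_{s\in\mathcal F}\nabla\Big(\prod_{i=1}^n\eta_i(s)^{k_i}\Big).$$

For $w=(1^n)$ the left side is $\langle\tau_0\tau_{k_1}\cdots\tau_{k_n}\rangle_g$. By the string equation, these numbers determine all Witten–Kontsevich numbers.

The complex $\mathbf T_{g,n}$ sees more than the $\psi$-classes. Each of its cones $\sigma$ defines a cycle $Z_\sigma$ on a stack $X$ of admissible covers, which has a map $\pi\colon X\to\overline{\mathcal M}_{g,n}$. A class $\gamma$ on $X$ defines weights $\operatorname{trop}(\gamma)(\sigma)=\int_{Z_\sigma}\gamma$.

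**Theorem 1.5.** *Let $w=(1^n)$.*

1. *The classes $\pi_*Z_\sigma$, for $\sigma$ a cone of $\mathbf T_{g,n}$, span exactly the tautological ring $R^*(\overline{\mathcal M}_{g,n})$.*
2. *For $\gamma\in A^j(\overline{\mathcal M}_{g,n})$, the cycle $\operatorname{trop}(\pi^*\gamma)$ vanishes if and only if $\gamma$ pairs to zero with every tautological class.*

*In particular, the tautological ring modulo the kernel of its intersection pairing embeds in the space of tropical cycles on $\mathbf T_{g,n}$.*

**Remark 1.6.** Trading $\psi$-classes for boundary divisors on a Hurwitz space is an idea of Ionel [Ion02], and Jin brought such covers into tropical intersection theory. According to the account in [CGM22], Jin obtains intersection numbers using an algebraic degree as input. So Corollary 1.2 for $w=(1^n)$ is close to that work. To our knowledge, the description of the cycles in Theorem 1.1 and Theorems 1.4 and 1.5 are new.

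For Theorem 1.4 we add $g$ points and then forget them, a device from [BSSZ15, Bur17]. A different closed formula appears in [EM22]. Our proofs use algebraic geometry, and we do not reprove Witten's conjecture.

Theorem 1.1 rests on two comparison results. They hold for any Hurwitz datum whose source marks include $[n]$, with stack $X$, complex $\mathbf T$ and map $\pi\colon X\to\overline{\mathcal M}_{g,w}$. The notation is explained in Section 2.

**Theorem 1.7.** *For every $\gamma\in A^j(X)$ the weight $\operatorname{trop}(\gamma)$ is balanced, and*
$$\operatorname{trop}(\pi^*\psi_{i,w}\cdot\gamma)=f_{i,w}\cdot\operatorname{trop}(\gamma).$$

**Theorem 1.8.** *Suppose $\dim X=3g-3+n$, and let $\delta$ be the degree of $\pi$. Let $\gamma\in A^*(\overline{\mathcal M}_{g,w})$ have codimension $3g-3+n-k$. Then $F_*\operatorname{trop}(\pi^*\gamma)$ is supported on the $k$-dimensional cones of $M^{\mathrm{trop}}_{g,w}$. Its weight on the cone of $G$ is $\delta\int_{\overline{\mathcal M}_G}\xi_G^*\gamma$.*

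Consequently every datum with $\delta\ne0$ gives the same cycles $\Psi^K_w$ after division by $\delta$. Some auxiliary space is unavoidable: for $g\ge2$, the class $\psi_i$ is not the Weil divisor of any rational function on $M^{\mathrm{trop}}_{g,n}$ (Proposition 3.1).

### 1.3. Future directions

The sum in Theorem 1.4 has terms of both signs. It would be valuable to find a positive form of it, or to derive the KdV equations from it directly.

The affine functions on $\mathbf T_{g,n}$ give relations among the generators in Theorem 1.5. These are push-pull relations in the sense of [FP05], and one may ask how many tautological relations they account for.

## 2. Moduli spaces of tropical curves and covers

We review $M^{\mathrm{trop}}_{g,w}$ in Section 2.1, construct the complexes of covers in Section 2.2, and set up their intersection theory in Section 2.3.

### 2.1. Tropical $w$-stable curves

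A **marked graph** is a finite connected graph $G$ with a genus $g(v)\ge0$ at each vertex and a function $m$ from a set of marks to $V(G)$. Its genus is $b_1(G)+\sum g(v)$. The valence $\operatorname{val}(v)$ counts half-edges and ignores marks. The graph is **$w$-stable** if, for every $v$,
$$2g(v)-2+\operatorname{val}(v)+\sum_{i\in m^{-1}(v)}w_i>0 .$$
It is **stable** if this holds with all weights equal to $1$.

The space $M^{\mathrm{trop}}_{g,w}$ is glued from the orthants $C_G=\mathbb R_{\ge0}^{E(G)}$ along edge contractions and automorphisms. By [Uli15], it is the cone complex of the normal crossings divisor of singular curves in the smooth stack $\overline{\mathcal M}_{g,w}$.

Let $w(v)$ consist of the weights of the marks at $v$ and a weight $1$ for each half-edge. The gluing map
$$\xi_G\colon\overline{\mathcal M}_G=\prod_v\overline{\mathcal M}_{g(v),w(v)}\longrightarrow\overline{\mathcal M}_{g,w}$$
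has degree $|\operatorname{Aut}G|$ over the stratum of $G$.

**Definition 2.1.** Let $\Gamma$ be a stable tropical curve of genus $g$ marked by a set $A\supseteq[n]$. Give weight $0$ to the marks outside $[n]$. An edge is **light** if it cuts off a subgraph of genus $0$ and total weight at most $1$, called its **light side**. Let $t_{i,w}(\Gamma)$ be the total length of the light edges with $i$ on their light side.

The **stabilisation** $\Gamma_w$ is obtained by contracting the light edges, forgetting the marks outside $[n]$, and erasing unmarked $2$-valent vertices of genus $0$.

The morphism $\rho_w\colon\overline{\mathcal M}_{g,A}\to\overline{\mathcal M}_{g,w}$ induces $\Gamma\mapsto\Gamma_w$. Up to a unit, it pulls back the smoothing parameter of an edge of $\Gamma_w$ to the product of the parameters of the edges forming it [ACP15, Uli15]. The comparison of $\psi$-classes under reduction [AG08] and under forgetful maps gives
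$$\rho_w^*\psi_{i,w}=\psi_i-\sum_S D_S. \tag{2.1}$$
Here $S\subseteq A$ runs over the sets of weight at most $1$ with $i\in S$ and $|S|\ge2$, and $D_S$ is the divisor of rational tails marked by $S$.

### 2.2. Tropical admissible covers

**Definition 2.2.** A **Hurwitz datum** $\mathcal D$ consists of a genus $g$, a degree $d$, a map of finite sets $\beta\colon A\to B$ with $|B|\ge3$, and positive integers $(a_x)_{x\in A}$, such that
$$\sum_{\beta(x)=b}a_x=d\quad\text{for all }b\in B,\qquad 2g-2+|A|=d(|B|-2).$$
Its **Hurwitz number** $H(\mathcal D)$ is $1/d!$ times the number of transitive tuples $(s_b)_{b\in B}$ in $\mathfrak S_d$ with product $1$, with the cycles of $s_b$ labelled bijectively by $\beta^{-1}(b)$ so that the cycle labelled $x$ has length $a_x$.

**Definition 2.3.** A **type** $\sigma$ for $\mathcal D$ is a map $\varphi\colon\Gamma\to T$ from an $A$-marked graph of genus $g$ to a stable $B$-marked tree, with a positive integer $a_{\tilde e}$ for each edge $\tilde e$ of $\Gamma$. We require that:

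1. $\varphi$ sends vertices to vertices and edges to edges, and is compatible with $\beta$;
2. for each vertex $v$, the half-edges and marks at $v$, mapping to those at $\varphi(v)$, form a Hurwitz datum $\mathcal D_v$ of genus $g(v)$ and some degree $d_v$, with $H(\mathcal D_v)\ne0$.

Types are taken up to isomorphism. The **multiplicity** of $\sigma$ is
$$\omega(\sigma)=\frac1{|\operatorname{Aut}\sigma|}\prod_{\tilde e}a_{\tilde e}\prod_vH(\mathcal D_v).$$

We also write $\sigma$ for the orthant $\mathbb R_{\ge0}^{E(T)}$. A point $\ell\in\sigma$ gives an edge $\tilde e$ over $e$ the length $\ell(e)/a_{\tilde e}$. Contracting an edge of $T$ and all edges over it gives a facet of $\sigma$.

The orthants glue to a cone complex $\mathbf T=\mathbf T(\mathcal D)$, the space of tropical admissible covers of [CMR16]. It maps to $M^{\mathrm{trop}}_{0,B}$, injectively on each cone. If $[n]\subseteq A$, stabilising the source defines $F\colon\mathbf T\to M^{\mathrm{trop}}_{g,w}$.

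Let $X=X(\mathcal D)$ be the normalisation of the Harris–Mumford stack of admissible covers with all preimages marked. It has target and source maps
$$p\colon X\to\overline{\mathcal M}_{0,B},\qquad q\colon X\to\overline{\mathcal M}_{g,A},$$
and we put $\pi=\rho_w\circ q$. We use three standard facts [HM82, ACV03, Ion02, CMR16].

**(H1)** The stack $X$ is smooth and proper, and $p$ is flat with finite fibres. The dual graphs of its points are exactly the types. At a cover of type $\sigma$, let $M_e$ be the least common multiple of the $a_{\tilde e}$ over $e$. There are étale coordinates, including one $\zeta_e$ for each $e\in E(T)$, in which the smoothing parameters of the nodes are
$$z_e=\zeta_e^{M_e},\qquad z_{\tilde e}=(\text{unit})\cdot\zeta_e^{M_e/a_{\tilde e}}.$$
The type of a nearby cover is obtained by contracting the edges with $\zeta_e\neq0$.

Let $\overline{\mathcal M}_T\subseteq\overline{\mathcal M}_{0,B}$ be the closed stratum of $T$. By (H1), the covers whose type has $\sigma$ as a face form an open and closed substack of $p^{-1}(\overline{\mathcal M}_T)$. We define $Z_\sigma$ to be its fundamental cycle. Every component of $Z_\sigma$ has multiplicity $\prod_eM_e$.

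**(H2)** The degree of $Z_\sigma$ over $\overline{\mathcal M}_T$ is $\omega(\sigma)$. Let $X_\sigma\subseteq\prod_vX(\mathcal D_v)$ be the fibre product in which vertices with the same image share their target. Then
$$q_*Z_\sigma=\frac{\prod a_{\tilde e}}{|\operatorname{Aut}\sigma|}\;\xi_{\Gamma*}\Big(\prod_vq_v\Big)_*[X_\sigma].$$

**(H3)** The log dualising sheaf of the source is the pullback of that of the target. At a mark or a branch of a node with ramification index $a$, the $a$-th power of the source cotangent line is the pullback of the target cotangent line.

**Definition 2.4.** The datum $\mathcal D_{g,n}$ has degree $g+1$ and $3g+n$ target marks, with the following fibres:

- one fibre consists of the mark $1$ alone, with $a_1=g+1$;
- for each $i=2,\dots,n$, one fibre is unramified and contains $i$;
- the remaining $3g$ fibres are simply ramified.

We put $\mathbf T_{g,n}=\mathbf T(\mathcal D_{g,n})$. The weight $[\mathbf T_{g,n}]$ is $\omega/\delta_{g,n}$ on the maximal cones, where $\delta_{0,n}=1$ and
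$$\delta_{g,n}=(3g)!\,((g-1)!)^{3g}\,(g!)^{n-1}\qquad(g\ge1).$$

By Lemma A.1, $\delta_{g,n}$ is the degree of $\pi$. It is simply the number of ways to place the auxiliary labels.

### 2.3. Tropical Weil divisors and pushforward

A **rational function** on $\mathbf T$ is a continuous function that is linear, with rational coefficients, on each cone. It is **affine** if it is a rational combination of the cross-ratios
$$\operatorname{dist}(b_1,b_3)+\operatorname{dist}(b_2,b_4)-\operatorname{dist}(b_1,b_4)-\operatorname{dist}(b_2,b_3)$$
of the target tree. These span the linear functions for the standard embedding of $M^{\mathrm{trop}}_{0,B}$. Hence, on any one cone, every rational function agrees with an affine function.

Write $\sigma\succ\tau$ if $\tau$ is a facet of $\sigma$. Let $\mathbf u_{\sigma/\tau}\in\sigma$ be the point at which the extra edge has length $1$ and the others have length $0$.

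**Definition 2.5.** A **$k$-cycle** is a rational weight $c$ on the $k$-dimensional cones that is **balanced**: for every $(k-1)$-dimensional cone $\tau$ and every affine $\lambda$ vanishing on $\tau$,
$$\sum_{\sigma\succ\tau}c(\sigma)\lambda(\mathbf u_{\sigma/\tau})=0 .$$
The **Weil divisor** of a rational function $f$ on $c$ is
$$(f\cdot c)(\tau)=\sum_{\sigma\succ\tau}c(\sigma)\,(f-\lambda)(\mathbf u_{\sigma/\tau}),$$
where $\lambda$ is any affine function equal to $f$ on $\tau$.

This is the formula of [AR10]. We next define the pushforward, with the usual lattice indices.

Let $G_\sigma$ be the type of $\Gamma_w$ on the interior of $\sigma$. An isomorphism $\iota\colon G_\sigma\to G$ gives a linear map $F_\iota\colon\sigma\to C_G$. If it is injective, compute $|\det F_\iota|\in\mathbb Q$ with respect to $\mathbb Z^{E(T)}$ and the integer points in the span of the image.

**Definition 2.6.** Subdivide $M^{\mathrm{trop}}_{g,w}$ so that all the images $F_\iota(\sigma)$ are unions of cones. Let $\nu$ be a $k$-dimensional cone of the subdivision of $C_G$ that meets the interior of $C_G$. For a $k$-cycle $c$, put
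$$(F_*c)(\nu)=\sum_{(\sigma,\iota)\,:\ \dim\sigma=k,\ \nu\subseteq F_\iota(\sigma)}c(\sigma)\,|\det F_\iota| .$$

Thus weights are recorded on the orthant $C_G$, before dividing by $\operatorname{Aut}G$.

## 3. $\psi$-classes on tropical covers

### 3.1. An obstruction on $M^{\mathrm{trop}}_{g,n}$

The computations in [KM09, HL21] begin by writing $\psi_i$ as the Weil divisor of a function on the moduli space itself. We first show that this fails for $g\ge2$. It reflects the classical fact that $\psi_i$ is then not a boundary class; compare [CG24].

Consider the curves whose vertices all have genus $0$. A wall in this locus has one vertex $v$ with $\operatorname{val}(v)+|m^{-1}(v)|=4$. Mikhalkin's cycle $\psi_i$ consists of the walls with $m(i)=v$, each with weight $1$.

The affine structure at a wall is the one from genus $0$ [CGM22]. Let $f$ be linear on the maximal cones. Its divisor has as weight the sum of the values of $f$ on the rays of the three new edges, minus the sum of its values on the rays of the half-edges at $v$.

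**Proposition 3.1.** *For $g\ge2$, no homogeneous piecewise linear function on $M^{\mathrm{trop}}_{g,n}$ has Weil divisor $\psi_i$ on this locus.*

*Proof.* Such a function has no corner inside a maximal cone, so it is linear on each maximal cone. All nonseparating edges determine the same ray of $M^{\mathrm{trop}}_{g,n}$, namely that of the graph with one loop. Let $c$ be the value of the function on this ray.

Take a wall in which $v$ carries the mark $i$ and three edges, all leading to one connected graph of genus $g-2$. These three edges are nonseparating, and so are the three new edges. The divisor therefore has weight $3c-3c=0$ on this wall, whereas $\psi_i$ has weight $1$. ∎

### 3.2. $\psi$-classes as Weil divisors of rational functions

**Definition 3.2.** For $i\in[n]$, choose distinct $y,z\in B\smallsetminus\{\beta(i)\}$, and let $[y,z]$ be the path between them in $T$. Put
$$f_{i,w}=\frac1{a_i}\operatorname{dist}_T\big(\beta(i),[y,z]\big)-t_{i,w}(\Gamma).$$

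Changing $y$ or $z$ adds an affine function, so the Weil divisor does not depend on them. For $\mathcal D_{0,n}$ the divisor is $\psi_i-\sum_SD_S$, the cycle used in [HL21].

**Remark 3.3.** Draw the marks as infinite legs, and let $x$ be a point far out on the leg $i$. Then $a_i^{-1}\operatorname{dist}(\varphi(x),[y,z])$ is a multiple of a cross-ratio of the target, with $\varphi(x)$ as an extra mark. It equals $t+f_{i,w}$, where $t$ is the distance from $x$ to the root of the leg in $\Gamma_w$.

So $f_{i,w}$ describes the torsor of affine functions of slope one along the leg. This is the recipe of [CGM22] for the cotangent line, applied to the functions pulled back from the target and with rational slopes allowed.

For a rational function $f$, define the divisor
$$D_f=\sum_\rho f(\mathbf u_\rho)Z_\rho$$
on $X$. Here $\rho$ runs over the rays of $\mathbf T$, and $\mathbf u_\rho$ has edge length $1$. By (H1), if $f=\sum c_e\ell(e)$ on $\sigma$, then $D_f=\sum c_e\operatorname{div}(z_e)$ near every cover of type $\sigma$.

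*Proof of Theorem 1.7.* If $\lambda$ is a cross-ratio, then $D_\lambda$ is a multiple of the pullback of one of Keel's relations on $\overline{\mathcal M}_{0,B}$ [Kee92]. Hence $D_\lambda=0$ in $A^1(X)$ for every affine $\lambda$.

Let $\rho$ be a ray that is not a ray of $\tau$. Locally on $X$, the divisor $Z_\rho$ is empty or is given by one equation $z_e=0$. The cycle $Z_\tau$ is empty or is given by the equations $z_{e'}=0$ for the edges $e'$ of $\tau$. Where both are nonempty, $e$ is not among the $e'$, and these equations form a regular sequence. Thus $Z_\rho\cdot Z_\tau$ is the sum of the $Z_\sigma$ over all $\sigma\succ\tau$ whose extra ray is $\rho$.

If $\lambda$ is affine and equal to $f$ on $\tau$, it follows that
$$D_f\cdot Z_\tau=D_{f-\lambda}\cdot Z_\tau=\sum_{\sigma\succ\tau}(f-\lambda)(\mathbf u_{\sigma/\tau})\,Z_\sigma .$$
Pair this identity with $\gamma$. For $f=0$ we obtain the balancing condition. For general $f$ we obtain
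$$\operatorname{trop}(D_f\cdot\gamma)=f\cdot\operatorname{trop}(\gamma).$$

It remains to show that $D_{f_{i,w}}=\pi^*\psi_{i,w}$. On $\overline{\mathcal M}_{0,B}$, the class $\psi_b$ is the sum of the boundary divisors separating $b$ from both $y$ and $z$. By (H3), the first term of $f_{i,w}$ therefore has divisor class $a_i^{-1}p^*\psi_{\beta(i)}=q^*\psi_i$.

Locally, $q^*D_S$ is $\operatorname{div}(z_{\tilde e})$, where $\tilde e$ is the edge cutting off a rational tail marked by $S$, and is zero if there is no such edge. Since $\operatorname{div}(z_{\tilde e})=a_{\tilde e}^{-1}\operatorname{div}(z_{\varphi(\tilde e)})$, this is the divisor attached to the length of $\tilde e$. The second term $t_{i,w}$ thus has divisor $q^*\sum_SD_S$. Equation (2.1) completes the proof. ∎

By (H2), $\operatorname{trop}(1)=\omega$ on the maximal cones. In particular $\omega$ is balanced, and induction gives
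$$f_{1,w}^{k_1}\cdots f_{n,w}^{k_n}\cdot\omega=\operatorname{trop}\Big(\pi^*\prod_i\psi_{i,w}^{k_i}\Big). \tag{3.1}$$

**Example 3.4.** The complex $\mathbf T_{1,1}$ has three rays. On each, the source consists of two vertices joined by two edges, and $\omega=1/2$. There are no light edges, so $f_{1,w}$ has slope $1/2$ on one ray and slope $0$ on the others. As $\delta_{1,1}=6$, the degree of the $\psi$-class is $\frac16\cdot\frac12\cdot\frac12=\frac1{24}$.

## 4. Tropical local multiplicities and intersection numbers

### 4.1. Pushing forward to $M^{\mathrm{trop}}_{g,w}$

The map $F$ need not send cones onto cones. We must therefore show that the contributions cancel away from the $k$-skeleton, and are constant on each of its cones. We use toroidal modifications, in the spirit of [Gro18].

*Proof of Theorem 1.8.* Write $Y=\overline{\mathcal M}_{g,w}$.

*Step 1: subdivisions.* The barycentric subdivision of $M^{\mathrm{trop}}_{g,w}$ is a cone complex without self-identifications [ACP15]. Refine it to a unimodular complex $\Sigma$ in which every $F_\iota(\sigma)$ is a union of cones [KKMS73, AK00]. This defines a proper birational map $b\colon Y'\to Y$, where $Y'$ is smooth with simple normal crossings boundary.

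Subdivide the cones of $\mathbf T$ by the preimages of the cones of $\Sigma$. This defines a toroidal modification $b'\colon X'\to X$. The map $\pi$ is monomial in the smoothing parameters and induces $F$, so it lifts to $\pi'\colon X'\to Y'$.

The stack $X'$ has toric singularities, hence is Cohen–Macaulay. Each of its cones maps *onto* a cone of $\Sigma$, because the image is a convex union of faces of one cone.

Fix $\nu\subseteq C_G$ as in Definition 2.6, and let $N$ be the order of its stabiliser in $\operatorname{Aut}G$. Its closed stratum $V\subseteq Y'$ is smooth of codimension $k$.

*Step 2: the image of $V$.* The image $b(V)$ is the closed stratum of $G$. If $|E(G)|>k$, it has smaller dimension than $V$. If $|E(G)|=k$, the degree of $V$ over it is the size $|\operatorname{Aut}G|/N$ of the orbit of $\nu$. Therefore
$$N\,b_*[V]=\begin{cases}\xi_{G*}[\overline{\mathcal M}_G]&\text{if }|E(G)|=k,\\0&\text{if }|E(G)|>k.\end{cases}\tag{4.1}$$

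*Step 3: the preimage of $V$.* A stratum of $X'$ maps into $V$ exactly when its cone maps onto a cone containing $\nu$. Such a cone has dimension at least $k$. Hence $\pi'^{-1}(V)$ has pure codimension $k$, and its components belong to the cones $\sigma'$ that map isomorphically onto $\nu$.

The $k$ local equations of $V$ pull back to monomials. So the multiplicity of such a component in $\pi'^*[V]$ is the lattice index of $\sigma'\to\nu$.

Let $\sigma$ be the smallest cone of $\mathbf T$ containing $\sigma'$. If $\dim\sigma>k$, then $b'$ contracts the component. If $\dim\sigma=k$, then $b'$ maps it birationally onto a component of $Z_\sigma$.

In the second case, (H1) shows that the lattice of $X$ on $\sigma$ is $\bigoplus_eM_e\mathbb Z$. The index is thus $|\det F_\iota|\prod_eM_e$, and $\prod_e M_e$ is the multiplicity of the component in $Z_\sigma$. Over each component of $Z_\sigma$, the number of cones $\sigma'$ is $1/N$ times the number of $\iota$ with $\nu\subseteq F_\iota(\sigma)$. We conclude that
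$$N\,b'_*\pi'^*[V]=\sum_{(\sigma,\iota)\,:\ \dim\sigma=k,\ \nu\subseteq F_\iota(\sigma)}|\det F_\iota|\,Z_\sigma. \tag{4.2}$$

*Step 4: the projection formula.* Pair (4.2) with $\pi^*\gamma$. The right side gives the weight of $\nu$ in $F_*\operatorname{trop}(\pi^*\gamma)$. Since $\pi'$ has degree $\delta$, the left side gives
$$N\int_{X'}\pi'^*\big(b^*\gamma\cdot[V]\big)=\delta\int_Y\gamma\cdot N\,b_*[V].$$
Now apply (4.1). ∎

### 4.2. The weights of the product

*Proof of Theorem 1.1.* Apply (3.1) and Theorem 1.8 to $\mathcal D_{g,n}$, whose degree is $\delta_{g,n}$ by Lemma A.1. We find that $\Psi_w^K$ is supported on the cones of codimension $\sum k_i$. Its weight on $C_G$ is
$$\int_{\overline{\mathcal M}_G}\xi_G^*\prod_i\psi_{i,w}^{k_i}=\prod_v\int_{\overline{\mathcal M}_{g(v),w(v)}}\ \prod_{i\in m^{-1}(v)}\psi_{i,w(v)}^{k_i}. \tag{4.3}$$
The factor at $v$ vanishes unless its degree equals $3g(v)-3+\operatorname{val}(v)+|m^{-1}(v)|$. This proves (1).

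By [AG08, Theorem 7.9], for any positive weight vector $w'$ of length $n'$,
$$\int_{\overline{\mathcal M}_{g',w'}}\prod_i\psi_{i,w'}^{k_i}=\sum_{P\in\mathcal P_{w'}([n'])}(-1)^{n'-\ell(P)}\Big\langle\prod_j\tau_{K(P)_j}\Big\rangle_{g'}.$$
A half-edge has weight $1$ and exponent $0$. It is therefore a singleton in every partition and contributes $\tau_0$. So the factor at $v$ is $\mathrm{TLM}(v)$, which proves (2). ∎

Corollaries 1.2 and 1.3 are the cases of (4.3) in which $G$ has no edges and in which $K=0$.

### 4.3. A closed formula

We now use a second datum $\mathcal D'$, for which only covers of a line contribute. Let $d=g+n$ and $r=3g+n-1$, and take $B=\{0,\infty,y_1,\dots,y_r\}$. The fibres are as follows:

- the fibre over $\infty$ is the mark $\star$, with $a_\star=d$;
- the fibre over $0$ consists of the unramified marks $1,\dots,d$;
- the fibres over the $y_j$ are simply ramified.

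Then $\dim X=r-1=\dim\overline{\mathcal M}_{g,(1,w)}$. By Lemma A.1, $\pi$ has degree $\delta'=g!\,r!\,((d-2)!)^r$.

Call the path from $0$ to $\infty$ in the target the **spine**. Let $h_j$ be the height at which $y_j$ branches off the spine, and put $\bar h=\frac1r\sum h_j$. Heights are defined up to a common translation, and their differences are affine.

A type is a **chain** if all target edges lie on the spine. The maximal chains are, up to auxiliary labels, the monodromy graphs of [CJM10]. A ray that is not a chain is called **lateral**. Differences of heights vanish on lateral rays.

*Proof of Theorem 1.4.* Let $h_{\min}$ be the height of the vertex carrying $0$, and write $t_i=t_{i,(1,w)}$. Since $\operatorname{dist}(0,[\infty,y_1])=h_1-h_{\min}$, the function of Definition 3.2 differs by an affine function from
$$f_i=\bar h-h_{\min}-t_i .$$

We claim that $f_i$ vanishes on lateral rays. Let $\tilde e$ be a light edge with $i$ on its light side. That side does not contain $\star$, because $1+w_i>1$.

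The height pulled back to $\Gamma$ is harmonic, once we give it outgoing slope $-1$ along the marks $1,\dots,d$ and slope $d$ along $\star$. Sum the outgoing slopes over the vertices of the light side. We find that the slope along $\tilde e$ equals the number of marks from $[d]$ on that side, which is positive. So $\tilde e$ lies over the spine, and the claim follows.

By (3.1) and Lemma A.2,
$$\delta'\int\prod_i\psi_{i,(1,w)}^{k_i}=\sum_{\sigma\text{ a maximal chain}}\omega(\sigma)\,\frac{\prod_if_i^{k_i}\big|_\sigma}{\prod_e\ell(e)} .$$
Here each term is read as a rational function of the heights.

Relabelling the $y_j$ permutes the $r!$ orders of the heights, and it preserves $\omega$ and the $f_i$. For the order $h_1<\dots<h_r$, the denominator is $\prod_j(h_{j+1}-h_j)$ and $f_i=\bar h-(h_1+t_i)$. Since $\sum k_i=r-1$, the signs cancel and the sum equals
$$\sum_{\sigma}\omega(\sigma)\,\nabla\prod_i(h_1+t_i-\bar h)^{k_i},$$
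taken over the maximal chains with this order. The operator $\nabla$ is linear over symmetric polynomials and kills polynomials of degree less than $r-1$ [Pos09]. We may therefore delete $\bar h$.

It remains to enumerate these chains. By (H2) and flatness, $\omega(\sigma)$ counts the smooth covers of a fixed nearby target that degenerate to type $\sigma$. Take real branch points $0<y_1\ll\dots\ll y_r$, and let $\Delta_j$ be a disc about $0$ containing exactly $y_1,\dots,y_j$. The circles $\partial\Delta_j$ are pinched to form the edges of the spine.

Label the sheets near $0$ by the marks $1,\dots,d$. A cover is then a sequence $s\in\mathcal F$, together with one of $((d-2)!)^r$ labellings of the unramified points over the $y_j$. It has no automorphisms.

The components of the preimage of $\Delta_j$ correspond to the components of the multigraph with edges $s_1,\dots,s_j$. By Riemann–Hurwitz, a component with vertex set $S$ and $\epsilon$ edges has Euler characteristic $|S|-\epsilon$. So it is a disc exactly when the graph is a tree, and then its boundary has degree $|S|$.

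The preimage of the complement of $\Delta_j$ is connected, because there is only one pole. The light side of an edge over $\partial\Delta_j$ that contains $i$ avoids the pole. It is therefore a single component over $\Delta_j$, and this component is a disc. Conversely, every such disc of weight at most $1$ is a light side.

Hence the edges over $\partial\Delta_j$ contribute $\theta_{ij}(h_{j+1}-h_j)$ to $t_i$. This gives $h_1+t_i=\eta_i(s)$, and dividing by $\delta'$ proves the theorem. ∎

**Example 4.1.** Let $g=2$, $n=1$ and $w=(1)$, so that $d=3$ and $r=6$. There are $486$ factorisations, distributed as follows.

| $\eta_1$ | number of $s$ | $\nabla\eta_1^5$ |
|---|---|---|
| $\frac12h_1+\frac12h_2$ | $108$ | $13/16$ |
| $\frac12h_1+\frac16h_2+\frac13h_3$ | $216$ | $733/1296$ |
| $\frac23h_2+\frac13h_3$ | $108$ | $-350/81$ |
| $h_3$ | $36$ | $10$ |
| $h_4$ | $12$ | $-10$ |
| $h_5$ | $4$ | $5$ |
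| $h_6$ | $2$ | $-1$ |

The sum is $5/4$. Dividing by $2!\,6!$ gives $\langle\tau_0\tau_5\rangle_2=\langle\tau_4\rangle_2=1/1152$, the known value.

## 5. Tautological classes

For a Hurwitz datum with stack $X$, let $S^*(X)\subseteq A^*(X)$ be the span of the classes $Z_\sigma$. We show that pullback and pushforward carry tautological classes and $S^*(X)$ into each other. The first argument is an excess intersection computation of the kind made in [SvZ20, Lia21].

**Lemma 5.1.** *We have $q^*R^*(\overline{\mathcal M}_{g,A})\subseteq S^*(X)$.*

*Proof.* The tautological ring is spanned by the classes $\xi_{G*}\alpha$, where $\alpha$ is a monomial in the $\psi$- and $\kappa$-classes of the vertices of $G$ [GP03]. Let $W$ be the fibre product of $q$ and $\xi_G$.

A point of $W$ is a cover together with a contraction of its source graph onto $G$. This identifies $E(G)$ with a set of source edges. Contract all target edges that lie under no edge of $G$. We obtain a type $\sigma=(\Gamma\to T)$ and a contraction $\chi\colon\Gamma\to G$ for which $E(G)\to E(T)$ is onto. By (H1), the isomorphism class of $(\sigma,\chi)$ is locally constant on $W$.

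Étale locally, $W$ is cut out of $X$ by the $z_{\tilde e}$ with $\tilde e\in E(G)$. Over each $e\in E(T)$, choose an edge of $G$ with the largest $a_{\tilde e}$. By (H1), the chosen parameters form a regular sequence generating the ideal of $W$. The cycle they cut out is $Z_\sigma$ divided by the product of the chosen $a_{\tilde e}$.

Let $N_{\tilde e}$ and $N_e$ be the tensor products of the two tangent lines at the corresponding nodes. The excess class is the product of the $c_1(N_{\tilde e})$ over the edges not chosen. By (H3), $c_1(N_{\tilde e})=c_1(N_e)/a_{\tilde e}$.

Also by (H3), $\alpha$ restricts to the pullback of a class $\alpha_\chi\in A^*(\overline{\mathcal M}_T)$. This class is obtained by the substitutions
$$\psi_x\mapsto\frac{\psi_{\varphi(x)}}{a_x},\qquad\kappa_j(v)\mapsto\sum_{\chi(v')=v}d_{v'}\,\kappa_j(\varphi(v')),$$
where $x$ is a mark or a half-edge.

Let $n_e$ be the number of edges of $G$ over $e$. The excess intersection formula gives
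$$q^*\xi_{G*}\alpha=\sum_\sigma\sum_\chi\frac1{\prod_{\tilde e\in E(G)}a_{\tilde e}}\;p^*\Big(\alpha_\chi\prod_ec_1(N_e)^{n_e-1}\Big)\cap Z_\sigma .$$
The inner sum is over all contractions $\chi$ for which $E(G)\to E(T)$ is onto.

By [Kee92], $A^*(\overline{\mathcal M}_T)$ is spanned by the strata $\overline{\mathcal M}_{T'}$. By (H1), $p^*[\overline{\mathcal M}_{T'}]\cap Z_\sigma$ is the sum of the $Z_{\sigma'}$ over the types $\sigma'$ with tree $T'$ that have $\sigma$ as a face. Every term thus lies in $S^*(X)$. ∎

**Lemma 5.2.** *We have $q_*S^*(X)\subseteq R^*(\overline{\mathcal M}_{g,A})$.*

*Proof.* We use induction on $|B|$, for all data at once. Faber and Pandharipande proved that $q_*[X]$ is tautological for every datum [FP05, Proposition 1]. This settles the type without edges.

Let $\sigma$ have at least one edge. Then $X_\sigma$ is the preimage of a product of small diagonals under the flat map
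$$\prod_vX(\mathcal D_v)\longrightarrow\prod_v\overline{\mathcal M}_{0,B_v},$$
where $B_v$ is the set of half-edges and marks at $\varphi(v)$. By [Kee92], the Chow ring of the right side is spanned by products of boundary strata. So $[X_\sigma]$ is a linear combination of products $\prod_vZ_{\sigma_v}$, where $\sigma_v$ is a type for $\mathcal D_v$.

Since $|B_v|<|B|$, each factor has tautological pushforward by induction. The claim follows from (H2), because gluing maps preserve tautological classes. ∎

*Proof of Theorem 1.5.* Pullback and pushforward along forgetful maps preserve tautological classes. By Lemma 5.2, every $\pi_*Z_\sigma$ is tautological. Conversely, let $\alpha$ be tautological. Then $\pi^*\alpha\in S^*(X)$ by Lemma 5.1, and $\alpha=\delta_{g,n}^{-1}\pi_*\pi^*\alpha$. This proves (1).

By the projection formula, $\operatorname{trop}(\pi^*\gamma)(\sigma)=\int\gamma\cdot\pi_*Z_\sigma$. So (2) follows from (1). ∎

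The proof is constructive. If $\alpha$ is tautological of top degree, Lemma 5.1 writes $\pi^*\alpha=\sum c_\sigma Z_\sigma$ using only types and genus $0$ intersection numbers. Then $\int\alpha=\sum c_\sigma\,[\mathbf T_{g,n}](\sigma)$. In particular, every Hodge integral is a finite sum over the maximal cones of $\mathbf T_{g,n}$.

## Appendix A. Technical lemmata

The first lemma computes the two degrees used above.

**Lemma A.1.** *The map $\pi$ has degree $\delta_{g,n}$ for $\mathcal D_{g,n}$, and degree $g!\,r!\,((d-2)!)^r$ for $\mathcal D'$.*

*Proof.* The boundary of $X$ does not dominate, so we count covers with a given general marked source. For a general point $P$ of a curve of genus $g$, we have $h^0(jP)=j-g+1$ for all $j\ge g$.

*The datum $\mathcal D_{g,n}$.* The case $g=0$ is clear, so let $g\ge1$. Up to affine transformations, there is a unique function whose only pole is $p_1$, of order $g+1$. Its ramification away from $p_1$ has total order $3g$.

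Covers with fewer than $3g$ finite branch points depend on at most $3g-3$ parameters, while $\dim\mathcal M_{g,1}=3g-2$. So there are $3g$ simple branch points. The general points $p_2,\dots,p_n$ lie in distinct unramified fibres.

There are $(3g)!$ labellings of the simple branch points and $(g-1)!$ labellings of the unramified points over each. There are $g!$ labellings of the other points in the fibre of each $p_i$ with $i\ge2$. The product of these numbers is $\delta_{g,n}$.

*The datum $\mathcal D'$.* We have $h^0(d\,p_\star)=n+1$ and $h^0((d-1)p_\star)=n$, and the general points $p_1,\dots,p_n$ impose independent conditions on both spaces. Up to scaling, there is therefore a unique function vanishing at these points whose only pole is $p_\star$, of order exactly $d$. Its ramification away from $p_\star$ has total order $r$.

If $r\ge2$, covers with fewer than $r$ branch points in $\mathbb C^*$ depend on at most $r-2$ parameters, while $\dim\mathcal M_{g,n+1}=r-1$. So there are $r$ simple branch points and the zeros are simple. For $r=1$ the function is a quadratic polynomial with distinct roots, and the same holds.

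It remains to label the $g$ other zeros, the $r$ branch points, and the $d-2$ unramified points over each branch point. This gives the stated degree. ∎

The second lemma adapts the toric localisation formula [Bri96] to chains. On a maximal chain, the edge lengths are the differences of consecutive heights. They are thus coordinates on $E=\mathbb R^r/\mathbb R(1,\dots,1)$. For a continuous function $Q$ on the subcomplex of chains that is polynomial on each cone, define a rational function on $E$ by
$$I(Q)=\sum_{\sigma\text{ a maximal chain}}\omega(\sigma)\frac{Q|_\sigma}{\prod_e\ell(e)}.$$

**Lemma A.2.** *Let $f_1,\dots,f_{r-1}$ be rational functions on $\mathbf T(\mathcal D')$ that vanish on the lateral rays. Then $f_1\cdots f_{r-1}\cdot\omega$ has weight $I(f_1\cdots f_{r-1})$ at the origin.*

*Proof.* We first show that $I(Q)$ is a polynomial. Its poles are at most simple and lie along the hyperplanes $h_j=h_{j'}$. Group the terms having a pole along such a hyperplane according to the facet $\tau$ of $\sigma$ that lies in it.

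On the hyperplane, $Q|_\sigma$ and the other edge lengths depend only on $\tau$. The residue of a group is therefore a multiple of
$$\sum_{\sigma\succ\tau}\omega(\sigma)\,(h_j-h_{j'})(\mathbf u_{\sigma/\tau}).$$
The cones $\sigma$ that are not chains contribute zero to this sum, and the sum vanishes by balancing.

So $I$ takes polynomial values, is linear over the polynomials on $E$, and lowers degrees by $r-1$. In particular $I(\lambda Q)=0$ if $\lambda$ is linear on $E$ and $Q$ has degree $r-2$.

For a chain $\tau$, define $x^\tau$ to be the product of the edge lengths of $\tau$ on cones having $\tau$ as a face, and $0$ on all other cones. This function is continuous. We claim that for chains $\tau$ of dimension $r-1-j$,
$$(f_1\cdots f_j\cdot\omega)(\tau)=I(f_1\cdots f_j\,x^\tau).$$
For $j=0$, both sides equal $\omega(\tau)$.

Let $j\ge1$. By stability, every vertex of the target of $\tau$ carries one of $y_1,\dots,y_r$. So some linear function $\lambda$ on $E$ agrees with $f_1$ on $\tau$. On the subcomplex of chains we have
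$$f_1x^\tau=\lambda x^\tau+\sum_{\text{chains }\sigma\succ\tau}(f_1-\lambda)(\mathbf u_{\sigma/\tau})\,x^\sigma .$$
Multiply by $f_2\cdots f_j$ and apply $I$. The term containing $\lambda x^\tau$ vanishes. By induction, what remains is the formula of Definition 2.5 for $f_1\cdot(f_2\cdots f_j\cdot\omega)$, with the sum restricted to chains.

The omitted cones contribute nothing, because their extra ray is lateral and $f_1-\lambda$ vanishes on it. This proves the claim, and the case $j=r-1$ is the lemma. ∎
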